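# Hypertight and Liouville fillable embeddings of arbitrary contact manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Contact structures are cooriented. A contact manifold is *hypertight* if it has a contact form with no contractible closed Reeb orbit. The *normal bundle* of a contact submanifold means its conformal symplectic normal bundle.

Gironella [Gi] proved that a closed contact 3-manifold with $H_1(M;\mathbb Q)\ne0$ embeds with trivial normal bundle in a closed hypertight 5-manifold, which depends on $M$. (An earlier version, whose hypothesis was later corrected, is quoted in [EL].) The best related results I know are the following.

* **Tight targets.** Every closed contact manifold embeds in codimension two, with trivial normal bundle, in a closed tight contact manifold. This is due to Avdek–Zhou [AZ], and to Bowden–Gironella–Moreno [BGM] when $\dim M=3$.
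* **Fillable targets, $\dim M=3$.** Overtwisted 3-manifolds embed with trivial normal bundle in Liouville fillable 5-manifolds (Casals–Presas–Sandon [CPS]). All contact 3-manifolds embed in one Stein fillable 5-manifold (Etnyre–Lekili [EL]).
* **Fillable targets, any dimension.** Every closed contact manifold embeds with trivial normal bundle in a Stein fillable one, with no uniform bound on the codimension (Hernández-Corbato–Martín-Merchán–Presas [HMP]).
* **The h-principle.** Existence of a codimension two embedding in a given target of dimension at least five is a formal problem (Casals–Pancholi–Presas [CPP]; see also [HH, La]).

Hypertightness and Liouville fillability each imply tightness. We prove the following.

**Theorem A.** *Let $(M^{2n-1},\xi)$ be any closed contact manifold.*

1. *$(M,\xi)$ embeds in codimension two, with trivial normal bundle, in a closed Liouville fillable contact manifold.*
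2. *$(M,\xi)$ embeds in codimension four, with trivial normal bundle, in a closed contact manifold that is both hypertight and Liouville fillable.*

**Theorem B.**

1. *There is a single closed, hypertight, Liouville fillable 5-manifold in which every closed contact 3-manifold embeds with trivial normal bundle.*
2. *Let $M$ be closed of dimension at least three. If $\xi$ is homotopic through almost contact structures to a Liouville fillable structure, then $(M,\xi)$ embeds in codimension two, with trivial normal bundle, in a closed, hypertight, Liouville fillable manifold.*

Each hypertight target has a contact form all of whose closed Reeb orbits are nonzero in real homology.

Theorem B(1) removes Gironella's hypothesis and makes the target universal and fillable. Theorem A(2) gives hypertight embeddings in all dimensions, with no hypothesis on $M$. Theorem A(1), the main step, improves "tight" to "Liouville fillable" in the embedding theorem of [AZ], in the smallest possible codimension. I do not know whether the codimension in A(2) can always be lowered to two when $\dim M\geq5$.

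"Liouville" cannot be replaced by "Stein" in any fixed codimension. By [BEM], $\mathbb{CP}^{n-1}\times S^1$ has a contact structure with $c_1^{n-1}\neq0$. If it embeds in $\partial W$ in codimension $2k$ with trivial normal bundle, then $c_1(W)^{n-1}\ne0$. For Stein $W$ this forces $2n-2\le n+k$. So Theorem A requires non-Weinstein Liouville domains. In particular, it produces Liouville domains of dimension $2m$ with $c_1^{m-2}\neq0$ for every $m\geq3$.

**Method.** Write $M$ as an open book with page $P$. We modify the Liouville flow of $\widehat P\times\mathbb C^2$ so that the basin of a compact attractor contains the open book with trivial monodromy. This basin meets $P\times\mathbb C^2$ in two separate pieces, and the monodromy can be inserted in one of them.

Several ingredients adapt known ideas. Suspending a contact contraction is due to Huang [Hu]. The rapidly rotating translations of Lemma 4 are a form of Nash's twisting. The map (4) is modelled on the squeezing maps of Eliashberg–Kim–Polterovich [EKP]. The cobordisms of Section 3 are close to those of Avdek [Av].

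## 2. Preliminaries

We use the convention $\iota_{X_H}\omega=dH$. On $\mathbb C$ put $s=\pi|w|^2$, $\theta=\arg w/2\pi$ and $\lambda_0=s\,d\theta$. The symplectization of $(B,\alpha)$ is $SB=(B\times\mathbb R_{>0},r\alpha)$.

For a Liouville domain $(P,\lambda)$ with completion $\widehat P$, extend $r$ by zero over the skeleton, so that $P=\{r\le1\}$. Write $t\cdot x$ for the image of $x$ under the Liouville flow at time $\log t$. Then $r(t\cdot x)=t\,r(x)$.

A *Liouville manifold* is the completion of a Liouville domain. Its contact boundary $\partial_\infty$ is the space of unbounded Liouville orbits. The *backward orbit* of a point is its Liouville orbit for times $\le0$.

**Lemma 1.** *Let $E$ be an exact symplectic manifold without boundary, whose Liouville field $Z$ has a complete flow $\varphi_t$. If some compact set meets every backward orbit, then $E$ is a Liouville manifold.*

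*Proof.* Let $U$ be a relatively compact open neighbourhood of that set. For each compact $K$ there is $T_K$ such that every $x\in K$ has $\varphi_{-t}(x)\in U$ for some $t\in[1,T_K]$. Hence $K_0=\varphi_{[-T_{\bar U},0]}(\bar U)$ is compact and backward invariant, and it absorbs every compact set in finite time.

Choose $\zeta:E\to[0,1]$ vanishing on $K_0$ and equal to $1$ outside a compact set $K_1$. The function $h=\int_0^\infty\zeta\circ\varphi_{-t}\,dt$ is smooth and satisfies $dh(Z)=\zeta$. The set $\{h\le a\}\subset\varphi_{[0,a+1]}(K_1)$ is compact. For $a>\max_{K_1}h$ it is a Liouville domain with completion $E$. ∎

**Twisting.** Let $\phi$ be a diffeomorphism of $P$ with $\phi^*\lambda=\lambda+dk$, where $\phi$ and $k$ are supported in the interior. Conjugating $\phi$ by the Liouville flow makes $\max|k|$ as small as we like. Fix $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

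Let $(X,\sigma)$ be exact symplectic and let $\vartheta:X\to\mathbb R/\mathbb Z$ be smooth. Denote by $P\times_\vartheta X$ the pullback under $\vartheta$ of the mapping torus $P\times[0,1]/(x,1)\sim(\phi x,0)$, with the Liouville form
$$\lambda+\sigma+d\big(\chi(\vartheta)k\big).$$
Its symplectic form is locally the product form, and near $\partial P\times X$ its Liouville form is the product form. Replacing $P\times X$ by $P\times_\vartheta X$ is called *twisting*. The twisted Liouville field projects to $X$ as
$$Z_\sigma+k\,\chi'(\vartheta)X_\vartheta.\tag{1}$$

**Open books.** A *profile* is a smooth arc in the $(r,s)$-quadrant from $(0,s_0)$ to $(r_1,0)$, along which $r$ is nondecreasing and $s$ is nonincreasing. We require it to be horizontal near $\{r\le1\}$ and transverse to $\{s=0\}$.

A profile defines a hypersurface in $\widehat P\times\mathbb C$. Twist its part $P\times\{s=s_0\}$ using $\theta$. If $|k\chi'|<s_0$, the Liouville field is transverse to the result, which is the contact open book $\mathrm{OB}(P,\phi)$. By Gray stability it is independent of the profile.

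We use four published results.

**(F1)** Every closed contact manifold is contactomorphic to some $\mathrm{OB}(P,\phi)$ (Giroux and Giroux–Mohsen [Gx]). A priori $k$ is only locally constant near $\partial P$. Composing $\phi$ with the flow of a suitable Hamiltonian, locally constant near $\partial P$, makes these constants zero.

**(F2)** Attaching a Weinstein handle along the Legendrian core of a page of $\mathrm{OB}(\text{annulus},\mathrm{id})$ changes the monodromy to a positive Dehn twist. The new boundary is the standard $S^3\subset\mathbb C^2$, and the binding becomes the Hopf link $\{w_1w_2=0\}$ (see [vK]).

**(F3)** Let $Q$ be a connected Liouville 4-manifold whose end is identified with the end of standard $\mathbb C^2$. Then there is a symplectomorphism $Q\to\mathbb C^2$ agreeing with this identification outside a compact set (Gromov; [MS, Theorem 9.4.2]).

**(F4)** A formal isocontact embedding of codimension two, into a contact manifold of dimension at least five, is homotopic through formal isocontact embeddings to a genuine one [CPP, Theorem 2].

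## 3. Hypertight completions and Theorem B

**Proposition 2.** *Every closed contact manifold $\Gamma$ is the concave boundary of a Liouville cobordism $\mathcal C$ such that all closed Reeb orbits of the convex boundary are nonzero in $H_1(\mathcal C,\Gamma;\mathbb R)$.*

*Proof.* We induct on the dimension, starting with the empty manifold. Write $\Gamma=\mathrm{OB}(P,\phi)$. Attach to $P$ the cobordism given for $\partial P$, after rescaling it and inserting a piece of symplectization. We get a Liouville domain $P'\supset P$ whose closed boundary Reeb orbits are nonzero in $H_1(P',P;\mathbb R)$.

Let $r'$ be the radial function of $\widehat{P'}$. Choose $G=G(r')$ with $G=0$ for $r'\le1$, with $G'>0$ for $r'>1$, and with $G=r'$ at infinity.

Let $A=T^*S^1$ with the form $dp\wedge dq$, and let $D\subset A$ be a symplectically embedded round disc. Choose a primitive $\sigma$ equal to $\lambda_0$ on $D$ and to $p\,dq$ outside a compact set. For large $T$, the set
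$$\{G+p^2\le T\}\subset\widehat{P'}\times A$$
is a Liouville domain. Indeed, the derivative of $p^2$ along the Liouville field is $2p^2$ for large $|p|$. Where $|p|$ is bounded, the derivative of $G$ dominates on the boundary.

Remove the region enclosed by a profile hypersurface contained in $P_1\times D$, where $P_1\subset P'$ is $P$ with a small collar attached. Twist the remaining part of $P\times A$, using an extension of $\theta$ to the complement of the centre of $D$. For small $k$, (1) shows that the Liouville field remains transverse to both boundaries. This gives a cobordism $\mathcal C$ with concave boundary $\Gamma$.

Reeb orbits of the convex boundary are reparametrized Hamiltonian orbits of $G+p^2$ for the locally product symplectic form. So $p$ is constant along them. If $p\ne0$, a closed orbit has nonzero image in $H_1(A,D;\mathbb R)$. If $p=0$, it is a closed Reeb orbit of $\partial P'$, and has nonzero image in $H_1(\widehat{P'}/P_1,*;\mathbb R)$. Both images are induced by maps defined on the pair $(\mathcal C,\Gamma)$. ∎

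**Corollary 3.** *For every Liouville domain $(W,\lambda)$, the manifold $(W\times S^1,\lambda+dq)$ embeds in codimension zero in a closed Liouville fillable contact manifold $V$ whose closed Reeb orbits are all nonzero in $H_1(V;\mathbb R)$. In particular, $\partial W$ embeds in $V$ with trivial normal bundle.*

*Proof.* Attach the cobordism of Proposition 2 to $W$ to get $W'$. With $G$ as above, put
$$V=\{G+p^2=1\}\subset(\widehat{W'}\times T^*S^1,\ \lambda+p\,dq).$$
By the same description of the Reeb flow, each closed orbit is nonzero in $H_1(\widehat{W'}\times T^*S^1;\mathbb R)$. The subset $W\times\{p=1\}$ is the required copy of $W\times S^1$. The Liouville field of $W$ is a nowhere zero section of the rank two normal bundle of $\partial W\times\{\mathrm{pt}\}$. ∎

**Proof of Theorem B.** Suppose $M\subset(V,\eta)$ is a smooth codimension two embedding with trivial normal bundle. Suppose also that $\eta$ and $\xi\oplus\mathbb C$ are homotopic almost contact structures on $TV|_M$. Lifting the homotopy to a path of automorphisms of $TV|_M$ gives a formal isocontact embedding. Then (F4) gives a contact embedding with trivial normal bundle. Together with Corollary 3, this proves (2).

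For (1), let $W$ be the 4-ball with a Weinstein handle attached along a Legendrian unknot of rotation number one. Then $c_1(W)$ takes the value $1$ on a sphere [Go]. Let $(V^5,\eta)$ be given by Corollary 3. The class $c_1(\eta)$ takes every integer value on $\pi_2(V)$.

Given $(M^3,\xi)$, write $M=\partial F$, where $F$ has only 0-handles and 2-handles, and put $N=F\times[-1,1]$. Almost contact structures on $N$ are sections of a bundle with fibre $SO(5)/U(2)=\mathbb{CP}^3$. The only nonzero homotopy group of this fibre in degrees at most six is $\pi_2=\mathbb Z$. Since $H^3(F,M)=H_1(F)=0$, the structure $\xi\oplus\mathbb C$ extends to an almost contact structure $\eta'$ on $N$.

Each component of $N$ is a boundary connected sum of $D^3$-bundles over spheres $S_i$. Choose disjoint embedded spheres $S_i'\subset V$ with $c_1(\eta)[S_i']=c_1(\eta')[S_i]$. Rank three bundles over $S^2$ are classified by $w_2$, which here is $c_1\bmod2$. So there is an orientation preserving embedding $N\to V$ taking each $S_i$ to $S_i'$.

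On $N$, the structures $\eta$ and $\eta'$ now have equal Chern classes. Twice their difference class is the difference of their Chern classes [Ge, §8.1], and $H^2(N)$ is torsion free. Hence they are homotopic, and the first paragraph applies. ∎

## 4. Pushing a thin end to infinity

From now on $u$ is the coordinate on an auxiliary copy of $\mathbb C$, with area form $\omega_0$.

**Lemma 4.** *Let $d,T>0$ and $b=16\pi d^2$. There is a smooth function $H_t(\theta,u)$, for $t\in[0,1]$ and $\theta\in\mathbb R/\mathbb Z$, compactly supported in $\{|u|<10d\}$, with the following property. Along every Hamiltonian trajectory $u(t)$ of $H_t(\theta,\cdot)$ with $|u(0)|\le d$, the quantity*
$$h_t=\int_0^t(\partial_\theta H_{t'})(\theta,u(t'))\,dt'$$
*satisfies $h_t\ge-b$ for all $t$, and $h_1\ge T$.*

*Proof.* A prime denotes $\partial_\theta$ and a dot denotes $\partial_t$. Let $c_t(\theta)$ be a path of closed curves with $c_0=0$ and $|c_t|\le8d$. Put $A_t=-\frac12\int\omega_0(c_t,c_t')\,d\theta$. Then $\dot A_t=-\int\omega_0(c_t,\dot c_t')\,d\theta$, so there is a periodic function $m_t(\theta)$ with $m_t'=\omega_0(c_t,\dot c_t')+\dot A_t$. Define
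$$H_t=\omega_0(\dot c_t,u)+m_t$$
near $\{|u|\le9d\}$, and cut it off further out.

The trajectories in question are $u(t)=u(0)+c_t(\theta)$. Along them $\partial_\theta H_t=\omega_0(\dot c_t',u(0))+\dot A_t$. Therefore
$$h_t=\omega_0(c_t',u(0))+A_t\ \ge\ A_t-d\,|c_t'|.$$

First move $c_t$ through constant curves from $0$ to $8d$. During this stage $h_t=0$. Then, for $N=0,1,2,\dots$ in turn, use the curves
$$c=8d\big((1-\nu)e^{-2\pi iN\theta}+\nu e^{-2\pi i(N+1)\theta}\big),\qquad0\le\nu\le1.$$
Here $A=64\pi d^2\big((1-\nu)^2N+\nu^2(N+1)\big)\ge32\pi d^2N$ and $|c'|\le16\pi d(N+1)$. Hence $h\ge b(N-1)$. Stop at a large $N$, and reparametrize time smoothly. ∎

The point of the next statement is that $C$ and $\rho$ do not depend on $R$.

**Proposition 5.** *For every closed contact manifold $\Gamma$ there is $C>1$ with the following property. For every $a>0$ there is $\rho>a$ such that, for every $R>0$, some time-dependent Hamiltonian on $S\Gamma\times\mathbb C$, compactly supported in $\{r>a,\ |u|<C\}$, has a time-one map $\Psi$ with*
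$$\Psi\big(\{r\ge\rho,\ |u|\le1\}\big)\subset\{r>R\}.$$

*Proof.* Any two radial functions have bounded ratio, so the statement does not depend on the contact form. We induct on the dimension, starting with the empty manifold.

*Setup.* Write $\Gamma=\mathrm{OB}(P,\phi)$ and $B=\partial P$, and denote the radial function of $SB$ by $r_B$. Use a profile which is a graph over $r_B$ and has slope $-1$ near $s=0$. After scaling the contact form by a constant, a neighbourhood of $SB$ in $S\Gamma$ is a cone
$$\{s<\varepsilon r\}\subset SB\times\mathbb C,\qquad r=r_B+s.$$

On this cone the Reeb field $\mathcal R$ preserves $s$, and $d\theta(\mathcal R)=1$. Moreover $d\theta(\mathcal R)>0$ on all of $\Gamma\setminus B$. Let $X=X_\theta$, a vector field on $S\Gamma\setminus SB$. Then $X=\partial_s$ on the cone, and
$$0<m_1\le dr(X)=d\theta(\mathcal R)\le m_2\tag{2}$$
for some constants $m_1,m_2$.

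Let $d$ be the constant $C$ given by induction for $B$. Put $C=10d$ and $b=16\pi d^2$. Given $a$, we may enlarge it so that $\varepsilon a>b+3$. For $0<j\le b+3$, let $N_j$ be the subset $\{r\ge a,\ s\le j\}$ of the cone.

Put $a'=a+2+m_2b$. Let $\rho_B$ be the constant given by induction for $(B,a')$, and put $\rho=\rho_B+b+2$. Only now fix $R$.

*Pushing away from the binding.* Take $H_t$ from Lemma 4 with $T=R/m_1$. Choose a cutoff $\zeta:S\Gamma\to[0,1]$ supported in $\{r>a\}\setminus SB$ and equal to $1$ on $\{r>a+2\}\setminus N_2$. Take it to be a function of $r$ times a function of $s$, the latter extended by $1$ outside $N_2$. Then $d\zeta(\mathcal R)=0$.

Let $\psi_t$ be the flow of $G_t=\zeta H_t(\theta,u)$. Along it,
$$|\dot r|=|dG_t(\mathcal R)|\le J:=m_2\max|\partial_\theta H|.\tag{3}$$
In particular the flow is complete.

Suppose $r(x)>a'$ and $x\notin N_{b+2}$. By (2), and because $X=\partial_s$ on the cone, the $X$-orbit $X^\nu(x)$ exists for all $\nu\ge-b$ and stays in $\{r>a+2\}\setminus N_2$. In that region the Hamiltonian field of $G_t$ is $(\partial_\theta H_t)X$ plus the Hamiltonian field of $H_t(\theta,\cdot)$ on $\mathbb C$. Also, $\theta$ is constant along $X$.

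So for $|u|\le d$, the $S\Gamma$-component of $\psi_t(x,u)$ is $X^{h_t}(x)$, and $r(\psi_1(x,u))>m_1T=R$. Combining this with (3), we see that $\psi_1$ maps both of the sets
$$K_1=\{r>a',\ x\notin N_{b+2},\ |u|\le d\},\qquad K_2=\{r>R+J\}$$
into $\{r>R\}$.

To get compact support, multiply $G_t$ by a cutoff function of $r$ equal to $1$ for $r\le R+2J+1$. The bound (3) still holds, and trajectories starting in $\{r\le R+J\}$ are unchanged. So the conclusion about $K_1\cup K_2$ persists.

*Pushing near the binding.* By induction there is a Hamiltonian $F_t$ on $SB\times\mathbb C$, compactly supported in $\{r_B>a',\ |u|<d\}$, whose time-one map sends $\{r_B\ge\rho_B,\ |u|\le1\}$ into $\{r_B>R+J\}$.

Multiply $F_t$ by a function of $s$ equal to $1$ near $[0,b+2]$ and supported in $[0,b+3)$. This gives a compactly supported Hamiltonian on $S\Gamma\times\mathbb C$ whose flow preserves $s$. Let $\psi'$ be its time-one map.

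The map $\psi'$ sends $K=\{r\ge\rho,\ |u|\le1\}$ into $\{r>a',\ |u|\le d\}$, and it preserves $N_{b+2}\times\mathbb C$. Points of $K$ over $N_{b+2}$ have $r_B\ge\rho_B$, so they are sent into $K_2$. All other points of $K$ are sent into $K_1$. Thus $\Psi=\psi_1\circ\psi'$ works. ∎

## 5. A Liouville form on $\mathbb C^2$

Give $\mathbb R^3=\mathbb R_z\times\mathbb C_u$ the contact form $\beta=dz+\lambda_0$, and put $I=\pi|u|^2$. Fix $C>1$ and let $\Sigma=\{|u|\le C\}$.

**Lemma 6.** *There is $g_0\in(0,1)$, depending only on $C$, with the following property. For every $L_0\ge0$ there are $L>L_0$ and an embedding $\kappa:\mathbb R^3\to\mathbb R^3$ with $\kappa^*\beta=g\beta$, $g>0$, such that:*

* **(K1)** *$\kappa(\mathbb R^3)\subset\{|u|<1\}$, and $g\le\frac12$ on $\Sigma$;*
* **(K2)** *$g\ge g_0$ on $\Sigma\cap\{|z|\le L\}$;*
* **(K3)** *if $\pm z\ge L$, then $\pm z\circ\kappa\ge L+L_0+1$;*
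* **(K4)** *$|z\circ\kappa|\le|z|/2+5L$.*

*Proof.* For $f:\mathbb R\to\mathbb R$ with $f'>0$, and for $\nu\ge0$, define the embedding
$$\kappa_{f,\nu}(z,u)=\Big(f(z),\ \sqrt{\tfrac{f'(z)}{1+\nu I}}\;e^{-2\pi i\nu z}u\Big).\tag{4}$$
Substitution gives $\kappa_{f,\nu}^*\beta=\frac{f'(z)}{1+\nu I}\,\beta$.

A contact Hamiltonian $H(u)$ generates a flow which preserves $\beta$ and covers a Hamiltonian flow on $\mathbb C$. Choose a compactly supported $H$ whose time-one map sends $\Sigma$ into $\{I\ge3\}$. A cut-off linear function will do.

Fix a cutoff $\zeta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\tau$ be the time-one map of the contact Hamiltonian $\zeta(|z|-3L)H(u)$. There is a constant $\mu\ge3$, independent of $L$, such that:

* the flow is supported in $\{I<\mu\}$ and satisfies $|\dot z|\le\mu$;
* the conformal factor of $\tau$ is at most $\mu$.

Put $g_0=2/(1+\mu)$ and $L=2\mu+L_0+1$. Choose an odd function $f$ with $0<f'\le2$, with $f'=2$ for $|z|\le3L/2$, and with $f'=1/(2\mu)$ for $|z|\ge2L$. Set
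$$\kappa=\kappa_{f,1}\circ\tau.$$
Its image lies in $\{I<2\}\subset\{|u|<1\}$.

Let $v\in\Sigma$. If $|z(\tau v)|\ge2L$, then $g(v)\le\mu/(2\mu)=\frac12$. Otherwise the trajectory from $v$ to $\tau v$ stays in $\{|z|<3L\}$, where the cutoff has no effect. In that case
$$g(v)=\frac{f'(z(\tau v))}{1+I(\tau v)},\qquad 3\le I(\tau v)\le\mu.$$
This gives (K1). It also gives (K2), since $L+\mu\le3L/2$.

Property (K3) follows from $f(L-\mu)=2L-2\mu=L+L_0+1$. Property (K4) follows from $f(|z|+\mu)\le4L+(|z|+\mu)/(2\mu)$. ∎

**Proposition 7.** *For the map $\kappa$ just constructed, there is a primitive $\sigma$ of the standard symplectic form on $Q=\mathbb C^2$, standard outside a compact set, and a proper embedding $\Sigma\subset Q$ with $\sigma|_\Sigma=\beta$, such that the following hold.*

* **(a)** *The backward orbit of $v\in\Sigma$ first returns to $\Sigma$ at $\kappa(v)$, after time $\log(1/g(v))$.*
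* **(b)** *The points whose backward orbits miss $\Sigma$ form the unstable plane $\Pi$ of a zero of the Liouville field.*
* **(c)** *Let $Q_\pm$ be the union of the orbits meeting $\Sigma\cap\{\pm z>L\}$. These sets are open and disjoint, and $Q_+$ is a Liouville manifold.*
* **(d)** *There are open invariant sets $U_\pm\subset Q_\pm$ which meet $\Sigma$ only in $\{\pm z\ge L+L_0+1\}$. The set $U_-\cup\Pi$ is open.*
* **(e)** *Outside a compact set, the line $\Delta=\mathbb C\times\{0\}$ lies in $U_+\setminus\Sigma$. Some class in $H^1(Q_+;\mathbb Z)$ takes the value $1$ on its large circles.*

*Proof.* **The suspension.** Let
$$Q_0=(\mathbb R^3\times\mathbb R_{>0})\big/\ (v,t)\sim(\kappa v,\ t/g(v)),\qquad\sigma=t\beta.$$
By (K1), each iterate of the identification after the first at least doubles $t$. So any two compact sets are related by only finitely many iterates, and $Q_0$ is a Hausdorff manifold. Its Liouville field $t\partial_t$ is complete.

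Since $\kappa(\Sigma)\subset\Sigma$, $g\le\frac12$ on $\Sigma$, and $\kappa|_\Sigma$ is proper, $\Sigma\times\{1\}$ is properly embedded in $Q_0$. Property (a) holds by construction.

By (K1) and (K4), every backward orbit meets the compact set $\Sigma\cap\{|z|\le11L\}$. So $Q_0$ is a Liouville manifold by Lemma 1. Together with (K3), the same argument proves (c).

Let $U_\pm$ be the union of the orbits through $\{\pm z>10L\}\times\{1\}$. By (K3) and (K4), each half-space $\{\pm z\le10L\}$ is mapped into itself by $\kappa$. Thus iterated preimages of a point with $\pm z>10L$ satisfy the same inequality, and its iterated images are controlled by (K3). This proves the first assertion of (d).

**The boundary of $Q_0$.** Put $\Omega=\{|z|\le20L,\ I\le\mu\}$. Then $\kappa(\Omega)\subset\operatorname{int}\Omega$, and every $\kappa$-orbit enters $\Omega$. Bounded Liouville orbits correspond to $\bigcap_j\kappa^j(\Omega)$. Hence $\partial_\infty Q_0$ is obtained from $\Omega\setminus\kappa(\operatorname{int}\Omega)$ by gluing its two boundary components with the germ of $\kappa$ along $\partial\Omega$.

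The rays $\{u=0,\ \pm z>10L\}$ project to transverse knots $\gamma_\pm\subset\partial_\infty Q_0$. The orbits in $U_\pm$ form a neighbourhood of $\gamma_\pm$.

A point of $\Sigma$ with large $|z|$ needs many iterations to reach $\Omega$, and each of them at least halves $I$. Therefore:

$(*)$ *The orbits through a divergent sequence in $\Sigma$ accumulate in $\partial_\infty Q_0$ only on $\gamma_+\cup\gamma_-$.*

Since $\tau$ is supported in $\operatorname{int}\Omega$, the glued manifold is unchanged if $\kappa$ is replaced by $\kappa_{f,1}$. Deform $f$ linearly to $z/2$, and then deform $\nu$ from $1$ to $0$. All the resulting maps (4) preserve the axis and send $\Omega$ into its interior. So we get a smooth family of closed contact manifolds with transverse links.

At the end the map is the dilation $(z/2,u/\sqrt2)$. In the coordinates $p=tz$, $q=-\log t$ and $\sqrt t\,u$, its suspension is $T^*S^1\times\mathbb C$ with the form $dp+p\,dq+\lambda_0$. The term $dp$ can be scaled to zero through Liouville forms whose fields are transverse to $\{p^2+|u|^2=1\}$.

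Gray stability and transverse isotopy extension now identify $\partial_\infty Q_0$ with
$$\partial_\infty(T^*S^1\times\mathbb C)=\mathrm{OB}(\text{annulus},\mathrm{id}),$$
taking $\gamma_\pm$ to the binding components $\{u=0,\ \pm p>0\}$.

**The handle.** Normalize $q\in\mathbb R/\mathbb Z$. For $j\in\mathbb Z$, the map
$$(p,q,u)\mapsto(p-jI,\ q,\ e^{2\pi ijq}u)$$
preserves $p\,dq+\lambda_0$ and fixes the binding. It takes the Legendrian core of a page to a Legendrian knot $\Lambda\subset\{p=-jI\}$, disjoint from the binding. For large $j$, the knot $\Lambda$ is so close to $\gamma_-$ that its orbits lie in $U_-$.

Attach a thin Weinstein handle along $\Lambda$ to a Liouville domain with completion $Q_0$, and complete. The result is $Q=Q_0\sqcup\Pi$, where $\Pi$ is the completed cocore. This gives (b).

If points of $Q_0$ converge to a point of $\Pi$, then their orbits approach $\Lambda$. Hence $U_-\cup\Pi$ is open, which finishes (d). By $(*)$, it also follows that $\Sigma$ is still properly embedded in $Q$.

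Let $\gamma$ be a small transverse push-off of $\gamma_+$. By $(*)$, the cone over $\gamma$ lies in $U_+\setminus\Sigma$ near infinity. The set $Q_+$ is the suspension of $\kappa$ on $\{z>L\}$. So it has a natural integral degree one cohomology class, which takes the value $\pm1$ on $\gamma_+$ and on $\gamma$.

By (F2), $(\partial_\infty Q,\gamma)$ is contactomorphic to $(S^3,S^3\cap\Delta)$. Lift this contactomorphism to the ends and apply (F3). This identifies $Q$ with $\mathbb C^2$ and proves (e). ∎

## 6. Proof of Theorem A

Write $(M,\xi)=\mathrm{OB}(P,\phi)$ and $B=\partial P$.

**Step 1: the order of choices.** Apply Proposition 5 to $B$ with $a=1$, obtaining $C$ and $\rho$. Take $g_0$ from Lemma 6, and put $R=\rho/g_0>1$. Proposition 5 gives a Hamiltonian diffeomorphism $\Psi$ of $\widehat P\times\mathbb C$ with
$$\Psi\big(\{r\ge\rho,\ |u|\le1\}\big)\subset\{r>R+1\}.\tag{5}$$
Its Hamiltonian is supported in a compact set
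$$S\subset\{1<r<R_1,\ |u|<C_1\},$$
for some $R_1>R+1$ and $1<C_1<C$.

We have $\Psi^*(\lambda+\lambda_0)=\lambda+\lambda_0-d\ell$ with $\ell$ supported in $S$. So
$$\widetilde\Psi(x,u,z)=\big(\Psi(x,u),\ z+\ell(x,u)\big)$$
is a diffeomorphism of $\widehat P\times\Sigma$ which preserves $\lambda+\beta$ and is the identity near the boundary. Put $L_0=\max|\ell|$, and take $L$, $\kappa$ and $(Q,\sigma)$ from Section 5.

**Step 2: regluing.** The Liouville field of $(\widehat P\times Q,\lambda+\sigma)$ is transverse to the properly embedded hypersurface $\widehat P\times\Sigma$. Cut along this hypersurface and reglue with $\widetilde\Psi$, using collars given by the Liouville flow. A backward orbit *arriving* at $y\in\widehat P\times\Sigma$ now *departs* from $\widetilde\Psi(y)$.

Since $\widetilde\Psi$ preserves the induced contact form, the result is an exact symplectic manifold $E$. Its Liouville flow is complete, because successive crossings are at least time $\log2$ apart. The regions $P\times Q$ and $\{r\geq R_1\}\times Q$ are unchanged.

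The map from one departure to the next is
$$\Phi(x,v)=\widetilde\Psi\big(g(v)\cdot x,\ \kappa(v)\big).$$

**Step 3: a basin of attraction.** Let
$$O=\{|z|>L\ \text{ or }\ r>R\}\subset\widehat P\times\Sigma.$$
We claim that
$$\Phi(O)\subset O':=\{|u|\le C_1\}\cap\{|z|\ge L+1\ \text{ or }\ r\ge R+1\}.\tag{6}$$
The bound on $|u|$ follows from (K1). If $|z|>L$, use (K3) and $|\ell|\le L_0$. If $|z|\le L$ and $r>R$, then by (K1) and (K2) the orbit next arrives with $|u|<1$ and $r\ge g_0R=\rho$. In that case (5) applies. This proves (6).

By (K1) and (K4) we also have
$$r\circ\Phi\le\max(r/2,R_1),\qquad|z\circ\Phi|\le|z|/2+6L.$$
So every $\Phi$-orbit in $O$ eventually stays in the compact set $O'\cap\{r\le R_1,\ |z|\le13L\}$. This set lies in the interior of $O$.

Let $\mathcal B\subset E$ be the union of $\widehat P\times\Pi$ and all full orbits having a departure point in $O$. The union of these orbits is open by (6). By Proposition 7(d) and $|\ell|\le L_0$,
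$$\widehat P\times(U_\pm\setminus\Sigma)\subset\mathcal B.\tag{7}$$
Since $(U_-\cup\Pi)\setminus\Sigma$ is a neighbourhood of $\Pi$, the invariant set $\mathcal B$ is open.

Every backward orbit in $\widehat P\times\Pi$ meets the product of $P$ with a fixed closed disc in $\Pi$. All other backward orbits in $\mathcal B$ meet the compact set found above. By Lemma 1, $\mathcal B$ is a Liouville manifold.

Backward orbits starting in $P\times Q$ stay there and are unaffected by the regluing. Hence
$$\mathcal B\cap(P\times Q)=(P\times Q_+)\ \sqcup\ \big(P\times(Q_-\cup\Pi)\big).$$
Both pieces are open in $P\times Q$. Therefore $P\times Q_+$ is a closed subset of $\mathcal B$.

We need one more fact:

$(**)$ *For every compact $K\subset Q$ there is $R_2>R_1$ with $\{r\ge R_2\}\times K\subset\mathcal B$.*

Over $(U_-\cup\Pi)\setminus\Sigma$ this follows from (7). The rest of $K$ is compact and misses $\Pi$, so its backward orbits reach $\Sigma$ within some time $T$. Take $R_2=2e^TR_1$. The corresponding orbits then arrive with $r>R_1$, and so depart from $O$.

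**Step 4: inserting the monodromy.** Let $(s,\theta)$ be the polar coordinates of the first factor of $Q=\mathbb C^2$. By Proposition 7(c) and (e), there is a map $\vartheta:Q_+\to\mathbb R/\mathbb Z$ which is invariant under the Liouville flow on the end of $Q_+$ and equals $\theta$ near the end of $\Delta$. Twist the closed subset $P\times Q_+\subset\mathcal B$ using $\phi$ and $\vartheta$. Call the result $\mathcal B_\phi$.

Let $r_+$ be a radial function of $Q_+$. The function $dr_+(X_\vartheta)$ is flow invariant on the end, hence bounded there. By (1), the derivative of $r_+$ along the twisted Liouville field is $r_++O(1)$. So no orbit in the twisted piece escapes to infinity in finite time.

The twisted piece is backward invariant, and its backward orbits enter a fixed compact set $\{r_+\le\text{const}\}$. Outside this piece the flow is that of $\mathcal B$. Thus the flow on $\mathcal B_\phi$ is complete, and a compact set meets every backward orbit. By Lemma 1, $\mathcal B_\phi$ is the completion of a Liouville domain $W$ of dimension $2n+2$.

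**Step 5: a copy of $M$.** Choose $s_0>1+\max|k\chi'|$ so large that $\Delta_\infty=\Delta\cap\{s\ge s_0-1\}$ has the following properties:

* it lies in $U_+\setminus\Sigma$;
* near it, $\sigma$ is standard and $\vartheta=\theta$.

Take $R_2$ from $(**)$ for the disc $\Delta\cap\{s\le s_0\}$. Choose a profile which is horizontal at height $s_0$ for $r\le R_2$, and vertical at $r=R_2+1$ for $s\le s_0-1$.

The corresponding hypersurface in $\widehat P\times\Delta$ misses the region changed in Step 2. It lies in $\mathcal B$ by (7) and $(**)$. Step 4 twists its part $P\times\{s=s_0\}$, producing a closed submanifold $M'\subset\mathcal B_\phi$.

The Liouville form restricts on $M'$ to the contact form of $\mathrm{OB}(P,\phi)$, except on the vertical part. There it is
$$(R_2+1)\lambda|_B+\lambda_0+dh,$$
where $\sigma|_\Delta=\lambda_0+dh$ and $dh$ is supported in $\{s<s_0-1\}$. Scaling $dh$ to zero gives a path of contact forms. So $M'$ is contactomorphic to $(M,\xi)$.

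**Step 6: projecting to the boundary.** Let $Z$ be the Liouville field of $\mathcal B_\phi$. Along a forward orbit starting in $\{r\ge R_2\}$, the function $r$ increases strictly to infinity. Over $\Delta_\infty$, by (1), $Z$ projects to $(s+k\chi')\partial_s$. So a forward orbit starting over $\Delta_\infty$ stays over $\Delta_\infty$, and $s$ increases strictly to infinity.

Thus $r$ increases from the vertical part of $M'$, $s$ increases from the horizontal part, and both increase from the rounded corner. Since the profile is monotone, every forward orbit from $M'$ is unbounded and never returns to $M'$.

Projection along orbits is therefore an injective map $M'\to\partial_\infty\mathcal B_\phi=\partial W$. It pulls back a contact form to a positive multiple of the contact form on $M'$. So it is an immersion, and hence a contact embedding.

Its normal bundle is $T\mathcal B_\phi|_{M'}/(TM'\oplus\mathbb RZ)$. Let $Y$ be the lift, using the local product structure, of a nonzero constant vector field tangent to the second factor of $\mathbb C^2$. We check that $Y$ is nowhere in $TM'\oplus\mathbb RZ$.

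* Over $\Delta_\infty$, both $TM'$ and $Z$ project into $T\Delta$, while $Y$ does not.
* On the vertical part, suppose $Y=Y'+cZ$ with $Y'\in TM'$. Applying $dr$ gives $c=0$. This is impossible, because $TM'$ projects into $T\Delta$.

So the rank two normal bundle has a nowhere zero section and is trivial. This proves A(1).

Finally, Corollary 3 embeds $\partial W$ in codimension two, with trivial normal bundle, in a closed hypertight Liouville fillable manifold $V$. The composition $M\subset\partial W\subset V$ proves A(2). ∎
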